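\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\emb}{\operatorname{emb}}

\title{Asymptotically optimal induced-universal graphs\\ for sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that the smallest graph containing every $n$-vertex graph of arboricity at most $k\le n/4$ as an induced subgraph has $(1+o(1))2^{(n-1)H(2k/n)/2}$ vertices. Here $H$ is the binary entropy function, and the error term tends to zero as $k\to\infty$, uniformly in~$n$. This determines the optimal length of adjacency labels to within one bit for all large~$k$, and to within an additive constant for all~$k$. We obtain an equally sharp result for graphs of given maximum average degree. As a consequence, graphs of maximum degree~$D$ have an induced-universal graph with $O(2^{nH(D/n)/2})$ vertices for every $2\le D\le n/2$. This answers a question of Rotbart and improves his bound by a factor of order~$n$.
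\end{abstract}

\section{Introduction}

A graph is \emph{induced-universal} for a family $\F$ if each member of $\F$ occurs in it as an induced subgraph. Let $u(\F)$ be the least number of vertices of such a graph. Its vertices can serve as \emph{adjacency labels}: the labels of two vertices of a graph in $\F$ tell us whether an edge joins them. The shortest distinct labels with this property have $\lceil\log_2u(\F)\rceil$ bits \cite{KNR}.

If $\F$ consists of graphs on a fixed set of $n$ vertices, then each member is determined by its embedding, so $u(\F)\ge|\F|^{1/n}$. For the family of all graphs this is Moon's bound $2^{(n-1)/2}$ \cite{Moon}, which Alon \cite{Alon} proved to be correct up to a factor of $1+o(1)$.

For sparse graphs the picture has been much less precise. The standard measure of sparsity is \emph{arboricity}, the least number of forests covering the edges. Labels for graphs of arboricity~$k$ go back to Kannan, Naor and Rudich \cite{KNR} and Chung \cite{Chung}. For each fixed $k$ the answer is $\Theta(n^k)$ \cite{AR,ADK}, but these results do not determine the dependence on~$k$. For graphs of maximum degree $D\ge20\ln n$, Rotbart \cite{Rotbart} recently obtained the bound $O(nB(n,D))$, where $B(n,D)=2^{nH(D/n)/2}$. He removed the factor~$n$ for graphs whose large induced subgraphs have few automorphisms, and left open whether it can be removed for all graphs.

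We prove an analogue of Alon's theorem at every density. Let $\D(n,d)$ be the family of $n$-vertex graphs all of whose subgraphs have average degree at most~$d$. We show that there is an absolute constant $d_0$ such that, for all real $d_0\le d\le(n-1)/2$,
\[
u(\D(n,d))\;=\;\bigl(1+O(d^{-1/3})\bigr)\,2^{\frac{n-1}{2}H\left(\frac{d}{n-1}\right)} .
\]
The same formula, with $d=2k(n-1)/n$, holds for graphs of arboricity at most~$k$. If $k\to\infty$ and $k=o(\sqrt n)$, it reads $(1+o(1))(en/2k)^k$. No lower bound on the growth of $k$ in terms of $n$ is needed. Graphs of maximum degree~$D$ belong to $\D(n,D)$, so Rotbart's question has a positive answer. For this last family we prove only the upper bound.

\subsection*{The main obstacle}

Let $p=d/(n-1)$ and $M=2^{(n-1)H(p)/2}$. A graph with $n$ vertices and $dn/2$ edges has about $(N/M)^n$ induced embeddings in the random graph $G(N,p)$, in expectation. It is natural to hope that $N=(1+o(1))M$ suffices. It does not, because embeddings come in bunches, one for each automorphism. For fixed $k=d/2$, the graph $K_{k,n-k}$ has at least $(n-k)!$ automorphisms and does not appear until $N=\Omega(nM)$. Symmetries of induced subgraphs, even small ones, cause similar trouble.

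Giving the vertices distinct indices would destroy all symmetries, but would multiply $N$ by~$n$. Instead, we add to the random graph a vanishing proportion of vertices with other edge probabilities. Some of them receive the vertices of high degree and the small dense subgraphs. After this, a vertex can be located from one of its neighbors, and symmetries cost only a factor $d^{O(1)}$ per vertex.

To remove that factor, we identify vertices by their neighbors in a small set~$Z$. If this always works for most vertices, there are few symmetries. If it fails, then many pairs of vertices look alike from~$Z$. The rows of $Z$ in the adjacency matrix can then be compressed, and the gain exceeds the cost of all the symmetries.

\subsection*{Organization of paper}

Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:blocks} develops the building blocks, which are combined in Section~\ref{sec:upper} to give the upper bound. The matching lower bound is in Section~\ref{sec:lower}. Section~\ref{sec:cor} treats arboricity and maximum degree, and Section~\ref{sec:concl} lists open problems.

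\section{Summary of related results}\label{sec:related}

Table~\ref{tab} compares our bounds with earlier ones. Alstrup, Dahlgaard and Knudsen \cite{ADK} constructed an induced-universal graph of linear size for forests. With Chung's product construction \cite{Chung}, this gives $(O(n))^k$ vertices for arboricity~$k$. Orienting the forests and storing each set of out-neighbors gives $n\sum_{i\le k}\binom ni$ vertices. For $k=o(\sqrt n)$, this exceeds the optimum by a factor of about $n2^k/\sqrt k$.

Graphs of bounded degree were studied by Butler \cite{Butler}, and Alon and Nenadov \cite{AN} settled the order of magnitude for every fixed $D\ge2$. Growing degrees were considered by Adjiashvili and Rotbart \cite{AdR}, Abrahamsen et al.\ \cite{AAHKS} and Rotbart \cite{Rotbart}.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Graph family}&\textbf{Number of vertices}&\textbf{Reference}\\ \hline\hline
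All graphs&$(1+o(1))2^{(n-1)/2}$&\cite{Moon,Alon}\\ \hline\hline
Arboricity $k$, fixed&$\Theta_k(n^k)$&\cite{AR,ADK}\\ \hline
Arboricity $k\to\infty$, $k\le n/4$&$(1+o(1))2^{(n-1)H(2k/n)/2}$&Corollary~\ref{cor:arb}\\ \hline\hline
Maximum degree $D\ge2$, fixed&$\Theta_D(n^{D/2})$&\cite{Butler,AN}\\ \hline
Maximum degree $6\le D<20\ln n$&$O(n^3B(n,D))$&\cite{Rotbart}\\ \hline
Maximum degree $20\ln n\le D\le n/2$&$O(nB(n,D))$&\cite{Rotbart}\\ \hline
Maximum degree $2\le D\le n/2$&$O(B(n,D))$&Corollary~\ref{cor:deg}\\ \hline
\end{tabular}
\caption{Sizes of induced-universal graphs. Constants without a subscript are absolute.}\label{tab}
\end{table}

Our proof uses several known ideas. The separate treatment of symmetric and asymmetric graphs is due to Alon \cite{Alon}, whose notion of symmetry and construction are different from ours. Rotbart \cite{Rotbart} applied Suen's inequality to induced copies in $G(N,p)$. Lemma~\ref{lem:embed} extends his computation to several vertex types, and a form of estimate~\eqref{eq:w0} appears in his paper. Grouping vertices by their neighbors in a small set, so as to compress the rows of that set, is a device of Alstrup, Kaplan, Thorup and Zwick \cite{AKTZ}. Edge probabilities that depend on degrees are familiar from the model of Chung and Lu \cite{CL}.

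\section{Preliminaries}\label{sec:prelim}

The graphs to be embedded have vertex set $V=\{1,\ldots,n\}$. For $S\subseteq V$ we write $s=|S|$, and $e(S)$ for the number of edges inside~$S$. Until Section~\ref{sec:cor} we assume that $d_0\le d\le(n-1)/2$, where $d_0$ is a sufficiently large absolute constant. Put
\[
p=\frac d{n-1},\qquad a=\ln\frac{1-p}p,\qquad b=\ln\frac1{1-p},\qquad L=\frac d2\,a+\frac{n-1}2\,b .
\]
Then $a\ge0$, $p\le b\le2p$, and $M=2^{(n-1)H(p)/2}=e^L$.

The \emph{deficiency} of $S$ is $\df(S)=ds/2-e(S)$. This function is submodular, and $G\in\D(n,d)$ means that it is nonnegative. A given injection of $S$ into $G(N,p)$ is an induced embedding of $G[S]$ with probability $e^{-w_0(S)}$, where
\begin{equation}\label{eq:w0}
w_0(S)=a\,e(S)+b\binom s2=sL-a\df(S)-\frac{bs(n-s)}2\le sL-a\df(S)-g(s),
\end{equation}
and $g(s)=ds(n-s)/(2n)$.

We need the following results. A \emph{dependency graph} for a family of random variables is a graph on its index set such that any two disjoint subfamilies with no edge between them are independent.

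\begin{theorem}[Suen's inequality; Janson {\cite[Theorem 3]{Janson}}]\label{thm:suen}
Let $(I_i)$ be finitely many indicator variables with a dependency graph~$\sim$. Put $\mu=\sum_i\mathbb EI_i$, $\delta=\max_i\sum_{j\sim i}\mathbb EI_j$ and $\Delta=\frac12\sum_i\sum_{j\sim i}\mathbb E[I_iI_j]$. Then
\[
\Pr\Bigl[\sum_iI_i=0\Bigr]\le\exp\Bigl(-\min\Bigl\{\frac{\mu^2}{8\Delta},\frac\mu{6\delta},\frac\mu2\Bigr\}\Bigr).
\]
\end{theorem}

\begin{theorem}[Tutte \cite{Tutte}, Nash-Williams \cite{NW1,NW2}]\label{thm:trees}
Let $k$ be a positive integer. A graph has $k$ edge-disjoint spanning trees if and only if every partition of its vertices into $t$ nonempty parts has at least $k(t-1)$ crossing edges. It has arboricity at most $k$ if and only if $e(S)\le k(s-1)$ for all nonempty~$S$.
\end{theorem}

We also use the Chernoff bounds for a hypergeometric variable $X$ with mean $\mu$ \cite{Hoeffding}. For $0<x\le1$, we have $\Pr[X\le(1-x)\mu]\le e^{-x^2\mu/2}$, and $\Pr[X\ge v]\le(xe^{1-x})^v$ whenever $\mu\le xv$.

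\section{Building blocks}\label{sec:blocks}

We first reduce the embedding problem to bounding a sum over vertex subsets. We then choose the edge probabilities that make this sum small.

\subsection{Random graphs with types}

A \emph{model} consists of a finite set of \emph{types}, a \emph{mass} $\pi(c)>0$ for each type~$c$, and a symmetric table of probabilities $P(c,c')$. Suppose that each vertex $x$ of a graph $G$ has been given a type $\tau(x)$. Let $q_{xy}$ be $P(\tau(x),\tau(y))$ if $xy$ is an edge, and $1-P(\tau(x),\tau(y))$ otherwise. The \emph{weight} of $S$ is
\[
w(S)=\sum_{x\in S}\ln\frac1{\pi(\tau(x))}+\sum_{\{x,y\}\subseteq S}\ln\frac1{q_{xy}} .
\]
Let $\emb(S)$ be the number of injections $S\to V$ that preserve types, edges and non-edges.

\begin{lemma}[Embedding]\label{lem:embed}
For every model and every real $N>0$, there is a graph with at most $N\sum_c\pi(c)$ vertices that contains an induced copy of every graph $G$ on $V$ that can be given types with
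\[
\Sigma:=\sum_{\emptyset\ne S\subseteq V}\emb(S)\,e^{w(S)}N^{-s}\le n^{-3}.
\]
\end{lemma}

\begin{proof}
Take $\lfloor N\pi(c)\rfloor$ vertices of each type $c$, and join pairs independently according to~$P$. Fix $G$ and its types. The terms with $s=1$ show that $N\pi(c)\ge n^3$ for every type used by~$G$. Let $\Phi$ be the set of type-preserving injections of $V$ into the random graph. A uniformly random $\psi\in\Phi$ takes prescribed values on $S$ with probability at most
\begin{equation}\label{eq:prescribed}
\prod_{x\in S}\frac1{N\pi(\tau(x))-n}\le2\prod_{x\in S}\frac1{N\pi(\tau(x))}.
\end{equation}
Let $I_\phi$ indicate that $\phi\in\Phi$ is an induced embedding. Its mean is $q=\prod_{\{x,y\}\subseteq V}q_{xy}$, so $\mu=|\Phi|q$. Joining distinct maps whose images meet gives a dependency graph. Applying \eqref{eq:prescribed} to $S=V$ gives $1/\mu\le2\Sigma$. Applying it to single vertices gives $\delta/\mu\le2\Sigma$.

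Suppose that $\phi\sim\psi$, and let $S=\psi^{-1}(\phi(V))$. Then $\mathbb E[I_\phi I_\psi]=0$ unless $\phi^{-1}\circ\psi|_S$ is one of the maps counted by $\emb(S)$. In that case $\mathbb E[I_\phi I_\psi]=q^2/\prod_{\{x,y\}\subseteq S}q_{xy}$. By \eqref{eq:prescribed}, $\Delta/\mu^2\le\Sigma$. Theorem~\ref{thm:suen} now shows that $G$ is missing with probability at most $e^{-n^3/12}$. A union bound over the $2^{\binom n2}$ graphs on $V$ completes the proof.
\end{proof}

\subsection{Hubs and clusters}\label{sub:hubs}

Let $\ell=d\ln n$. In the \emph{basic model}, a type consists of a level and a name, and its mass is the product of their masses.
\begin{itemize}
\item The \emph{level} $\eta$ is $1$ or a number $d2^j\le2n/d^9$, where $j\ge1$ is an integer. Its mass is $1/\eta$.
\item The \emph{name} is one of $0,1,\ldots,n$. Name $0$ has mass $1$, and every other name has mass $1/(dn)$.
\end{itemize}
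The total mass is at most $(1+1/d)^2$. Two types of levels $\eta,\eta'$ have edge probability $\max\{p\eta,p\eta',1/\ell\}$ if they have the same nonzero name, and $\max\{p\eta,p\eta'\}$ otherwise. All these probabilities lie in $[p,1/2]$.

Fix $G\in\D(n,d)$. A \emph{hub} is a vertex of degree greater than $d^{10}$. A hub $x$ receives the least level $\eta(x)=d2^j$ with $\deg(x)\le d^9\eta(x)$, so that $\eta(x)<2\deg(x)/d^9$. All other vertices receive level~$1$. There are at most $n/d^9$ hubs, and
\begin{equation}\label{eq:hubs}
\deg(x)\le d^{10}\eta(x)\ \text{ for all }x,\qquad\sum_{x\text{ a hub}}\eta(x)\le\frac{2n}{d^8}.
\end{equation}

Call a nonempty set $X$ \emph{heavy} if $|X|\le\ell$ and $\df(X)<d/4$. If $n>d^{10}$, choose a maximal collection $X_1,X_2,\ldots$ of disjoint heavy sets, called \emph{clusters}, and give the vertices of $X_i$ the name~$i$. If $n\le d^{10}$, choose no clusters. All remaining vertices receive name~$0$. A vertex is \emph{ordinary} if it has level $1$ and name~$0$. Let $y(S)$ be the number of vertices of $S$ that lie in clusters, and let $w_1$ be the weight defined by these types.

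For an edge $xx'$ let $\beta(xx')=\ln(P(\tau(x),\tau(x'))/p)\ge0$, and let $\beta(S)$ be the sum of $\beta$ over the edges inside~$S$. The \emph{reserve} of $S$ is
\[
R(S)=a\df(S)+\beta(S).
\]
It is the weight saved by edges that are absent or cheaper than usual.

We shall spend part of the reserve on locating vertices. Put $\nu=\ln n$ if $n>d^{10}$, and $\nu=0$ otherwise. Consider a forest in $G$ with vertex set $S$, with one root in each component. A root has \emph{cost} $\nu$, and a vertex $x$ with parent $x'$ has cost $\beta(xx')$. Let $\alpha(S)$ be the least total cost of such a forest.

\begin{lemma}[Reserve]\label{lem:reserve}
Every nonempty $S\subseteq V$ satisfies
\begin{gather}
w_1(S)+2\alpha(S)+10\,y(S)\ln d\;\le\;sL-\tfrac12R(S)-g(s)+7s/d,\label{eq:reserve}\\
R(S)+ds\;\ge\;100\ln n.\label{eq:small}
\end{gather}
\end{lemma}

\begin{proof}
We omit the argument $S$ from $R$, $\alpha$ and $y$. If $n\le d^{10}$, then all vertices are ordinary, $w_1=w_0$ and $\alpha=y=0$. The claims follow from \eqref{eq:w0} and $d\ge1000\ln d$.

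Assume that $n>d^{10}$. Then $a\ge\frac12\ln n$, and each edge inside a cluster has $\beta\ge\ln\frac1{p\ell}\ge\frac12\ln n$. Let $i$ range over the clusters that meet $S$, and put $Y_i=S\cap X_i$. Add these clusters to $S$ one at a time. By submodularity, adding $X_i$ decreases the deficiency by at least $\df(Y_i)-\df(X_i)$. The final deficiency is nonnegative, so
\[
\df(S)+\sum_ie(Y_i)\ge\sum_i\Bigl(\frac d2|Y_i|-\frac d4\Bigr)\ge\frac{dy}4 .
\]
Multiplying by $\frac12\ln n$, we get
\begin{equation}\label{eq:y}
y\ln n\le8R/d.
\end{equation}

Next we find a cheap forest. Let $\kappa=\lfloor d/8\rfloor$, and choose a partition of $S$ into nonempty sets $S_1,\ldots,S_t$ that maximizes $\sum_j(e(S_j)+\kappa)$. Comparison with the one-part partition shows that at most $\kappa(t-1)$ edges cross it. Comparison with its refinements shows, by Theorem~\ref{thm:trees}, that each $G[S_j]$ has $\kappa$ edge-disjoint spanning trees. Taking the cheapest tree in each part gives
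\[
\alpha\le t\ln n+\beta(S)/\kappa\le t\ln n+9R/d.
\]
At most $\lfloor s/\ell\rfloor$ parts have more than $\ell$ vertices, and at most $y$ parts meet a cluster. By maximality, no other part is heavy. Hence
\[
\df(S)\ge\sum_j\df(S_j)-\kappa t\ge\frac d4\bigl(t-\lfloor s/\ell\rfloor-y\bigr)-\frac{dt}8 .
\]
Thus $t\le8\df(S)/d+2y+2\lfloor s/\ell\rfloor$. Together with \eqref{eq:y}, this gives
\begin{equation}\label{eq:t}
t\ln n\le32R/d+2\lfloor s/\ell\rfloor\ln n,
\end{equation}
and therefore $\alpha\le41R/d+2s/d$. If $s<\ell$, then \eqref{eq:t} and $t\ge1$ give $R\ge\frac d{32}\ln n$. If $s\ge\ell$, then $ds\ge d^2\ln n$. This proves \eqref{eq:small}.

It remains to compare $w_1(S)$ with $w_0(S)$. The edges contribute $\beta(S)$ less. The levels contribute $\sum_{x\in S}\ln\eta(x)\le\alpha$, as the cost of $x$ in any forest is at least $\ln\eta(x)$. The names contribute $y\ln(dn)$. A non-edge whose probability $P$ differs from $p$ contributes at most $2P$. Such a pair contains a hub or lies inside a cluster, so by \eqref{eq:hubs} these pairs contribute at most
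\[
2ps\cdot\frac{2n}{d^8}+\frac2\ell\sum_i\binom{|Y_i|}2\le\frac sd+y .
\]
Since $1+\ln(dn)\le2\ln n$, estimate \eqref{eq:w0} yields
\[
w_1(S)\le sL-R-g(s)+\alpha+2y\ln n+s/d.
\]
As $10\ln d\le\ln n$, the left side of \eqref{eq:reserve} is at most
\[
sL-R-g(s)+3\alpha+3y\ln n+s/d\le sL-R-g(s)+147R/d+7s/d.\qedhere
\]
\end{proof}

\subsection{Counting partial symmetries}

Let $z=\lceil n/d^{2/5}\rceil$.

\begin{definition}
The graph $G$ is \emph{twinned} if there are a set $Z$ of $z$ ordinary vertices and $z$ disjoint pairs of ordinary vertices outside $Z$, such that the two members of each pair have the same neighbors in~$Z$.
\end{definition}

\begin{lemma}[Counting]\label{lem:count}
With the types of Section~\ref{sub:hubs}, the following hold.
\begin{enumerate}
\item[(a)] $\emb(S)\le d^{10s}e^{\alpha(S)}$ for every $S$.
\item[(b)] $\sum_{|S|=s}e^{-\alpha(S)}\le(4d^{10})^s$ for every $s$.
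\item[(c)] If $G$ is not twinned, then $\emb(S)\le d^{50z+10y(S)}e^{\alpha(S)}$ for every $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a cheapest forest on $S$, and let $c(x)$ be the cost of~$x$. Choose the images of the vertices in a fixed order, parents before children. A root has at most $n\le d^{10}e^\nu$ possible images. A vertex $x$ with parent $x'$ must go to a neighbor of the image of $x'$, and that image has level $\eta(x')$. By \eqref{eq:hubs} there are at most $d^{10}\eta(x')$ choices. In both cases there are at most $d^{10}e^{c(x)}$ choices.

(b) There are at most $4^s$ unlabeled ordered rooted forests with $s$ nodes. For each of them, sum $\prod_xe^{-c(x)}$ over its homomorphisms into $G$, starting from the leaves. A root contributes a factor $ne^{-\nu}\le d^{10}$. A node whose parent is mapped to $x'$ contributes at most $\deg(x')/\eta(x')\le d^{10}$.

(c) At most $z+y(S)$ vertices of $S$ are not ordinary. If fewer than $z$ are ordinary, use~(a). Otherwise proceed as in (a), and let $Z_0$ consist of the first $z$ ordinary vertices. Fix the images of all vertices up to the last member of $Z_0$, and let $Z$ be the image of~$Z_0$.

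Partition the ordinary vertices outside $Z$ into classes according to their neighbors in~$Z$. A class of size $j\ge2$ contains at least $j/3$ disjoint pairs. As $G$ is not twinned, these classes have fewer than $3z$ vertices in total. Each later ordinary vertex of $S$ must go to the class prescribed by its neighbors in~$Z_0$. So if the map extends at all, fewer than $3z$ of these vertices have more than one possible image. We apply the bound $d^{10}e^{c(x)}$ to them, to $Z_0$, and to the vertices that are not ordinary. These are at most $5z+y(S)$ vertices, and all costs are nonnegative.
\end{proof}

\subsection{Compressing twins}

Put $\gamma=\max\{1,\lfloor1/(25p)\rfloor\}$, $\theta=\gamma p$ and $r=\lfloor z/(2\gamma)\rfloor$. Then $1/50\le\theta\le1/2$, and $\theta\le1/25$ if $\gamma>1$. Also $r=\Theta(zp)=\Theta(d^{3/5})$.

The \emph{full model} adds to each basic type a \emph{role}, which multiplies its mass by a further factor. There are three kinds of roles.
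\begin{itemize}
\item The \emph{idle} role has factor $1$.
\item For each $1\le i\le r$, the role \emph{twin of class $i$} has factor $1/(dr)$.
\item For each $\xi\in\{0,1\}^r$, the role \emph{observer with vector $\xi$} has factor $\frac1d\prod_i\theta^{\xi_i}(1-\theta)^{1-\xi_i}$.
\end{itemize}
An observer with vector $\xi$ and a twin of class $i$ have edge probability $\xi_i/\gamma$. All other probabilities are as in the basic model. The full model depends only on $n$ and $d$, and its total mass is at most $(1+1/d)^3$. If all vertices of $G$ are idle, the weight is still~$w_1$. Assigning roles cannot increase $\emb(S)$.

\begin{lemma}[Compression]\label{lem:twins}
If $G$ is twinned, then roles can be assigned so that the resulting weight $w$ satisfies, for every $S$,
\[
w(S)-w_1(S)\le\min\Bigl\{\frac{ds}{20},\ \frac{d(n-s)}4-25n\ln d\Bigr\}.
\]
\end{lemma}

\begin{proof}
Take $Z$ and the $z$ pairs from the definition. At most $3dz/2$ edges join $Z$ to the pairs. Let $Z'$ consist of the $z'=\lceil z/d^{1/10}\rceil$ vertices of $Z$ incident with the fewest of these edges. At most $3dz'/2$ edges join $Z'$ to the pairs. Hence at least half of the pairs send at most $3dz'/z\le6d^{9/10}$ edges each to~$Z'$. Divide $r\gamma$ such pairs into sets $T_1,\ldots,T_r$ of $\gamma$ pairs each.

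The vertices of $T_i$ become twins of class~$i$. Each $x\in Z'$ becomes an observer, with $\xi_i=1$ exactly when $x$ has a neighbor in~$T_i$. All other vertices are idle.

Observers and twins are ordinary, so the probability between them used to be~$p$. The weight of a pair $xv$, with $x\in Z'$ and $v\in T_i$, therefore changes by
\[
\begin{cases}
-b&\text{if }\xi_i=0,\\
-\ln(1/\theta)&\text{if }xv\text{ is an edge},\\
\ln\frac\gamma{\gamma-1}-b&\text{if }\xi_i=1\text{ and }xv\text{ is not an edge}.
\end{cases}
\]
If $\xi_i=1$, then $x$ has at least \emph{two} neighbors in $T_i$. So for given $x$ and $i$, the third case occurs at most $2(\gamma-1)$ times. It never occurs if $\gamma=1$, and otherwise it contributes at most $2$ in total. The role of a twin has weight $O(\ln d)$, and that of an observer has weight $O(r)$. Charging the pair terms to the observers, we get $w(S)-w_1(S)\le O(rs)\le ds/20$.

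For the second bound, fix $x\in Z'$ and~$i$. Add the changes on all pairs between $x$ and $T_i$ to the weight of the bit $\xi_i$ in the role of~$x$. If $\xi_i=0$, the sum is
\[
\ln\frac1{1-\theta}-2\gamma b\le1.4\,\theta-2\theta\le-\frac1{100}.
\]
If $\xi_i=1$, the bit has weight $\ln(1/\theta)$, while the edges save at least twice as much. The sum is then at most $-\ln2$ for $\gamma=1$, and at most $2-\ln25$ for $\gamma>1$. In all cases it is at most $-1/100$.

We add these bounds over all $i$ and all $x\in Z'\cap S$. We must then remove the pairs containing a twin outside~$S$. Each such twin accounts for negative terms of total size at most $bz'+6d^{9/10}\ln50=O(d^{9/10})$. The factors $1/d$ and $1/(dr)$ in the roles contribute $O(n\ln d)$. As $|Z'\cap S|\ge z'-(n-s)$, we obtain
\[
w(S)-w_1(S)\le-\frac{rz'}{100}+O(n\ln d)+O(d^{9/10})(n-s).
\]
Finally, $rz'=\Theta(nd^{1/10})$, which gives the claim for large~$d$.
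\end{proof}

\section{Graphs of bounded average degree}\label{sec:upper}

\begin{theorem}\label{thm:upper}
For all real $d_0\le d\le(n-1)/2$, we have $u(\D(n,d))\le(1+O(d^{-1/3}))M$.
\end{theorem}

\begin{proof}
Let $\varepsilon=d^{-1/3}$, and apply Lemma~\ref{lem:embed} to the full model with $N=e^{L+\varepsilon}$. The resulting graph has at most $e^\varepsilon(1+1/d)^3M$ vertices. Given $G\in\D(n,d)$, assign levels and names as in Section~\ref{sub:hubs}. Assign roles by Lemma~\ref{lem:twins} if $G$ is twinned, and leave all vertices idle otherwise. We must show that $\Sigma\le n^{-3}$.

Let $f(S)=\emb(S)e^{w(S)}N^{-s}$. Lemma~\ref{lem:count}(a) and \eqref{eq:reserve} give
\begin{equation}\label{eq:f}
f(S)\le e^{-\alpha(S)}\,d^{10s}\exp\bigl(w(S)-w_1(S)-\tfrac12R(S)-g(s)+7s/d\bigr).
\end{equation}

Suppose first that $s\le n/2$. Then $g(s)\ge ds/4$ and $w(S)-w_1(S)\le ds/20$. By \eqref{eq:small}, we also have $R(S)/2+ds/20\ge5\ln n$. Hence $f(S)\le e^{-\alpha(S)}d^{10s}e^{-ds/10}n^{-5}$. By Lemma~\ref{lem:count}(b), these sets contribute at most
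\[
n^{-5}\sum_{1\le s\le n/2}\bigl(4d^{20}e^{-d/10}\bigr)^s\le n^{-4}.
\]

Suppose now that $s>n/2$, so that $g(s)\ge d(n-s)/4$. If $G$ is twinned, then $w(S)-w_1(S)-g(s)\le-25n\ln d$. By \eqref{eq:f} and Lemma~\ref{lem:count}(b), these sets contribute at most
\[
n\,(4d^{20})^n\,e^{7n/d}\,d^{-25n}\le n^{-4}.
\]
If $G$ is not twinned, then $w=w_1$. Lemma~\ref{lem:count}(c) and \eqref{eq:reserve} give
\[
f(S)\le d^{50z}\exp\bigl(7n/d-\varepsilon n/2-d(n-s)/4\bigr).
\]
We have $\sum_Se^{-d(n-s)/4}\le(1+e^{-d/4})^n$ and $z\ln d=O(nd^{-2/5}\ln d)$. For large $d$, these sets thus contribute at most $e^{-\varepsilon n/4}\le e^{-n^{2/3}/4}\le n^{-4}$.

In both cases $\Sigma\le2n^{-4}\le n^{-3}$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

For real $k$, let $\A(n,k)$ be the family of graphs on $V$ with $e(S)\le k(s-1)$ for all nonempty~$S$. In this section $k=pn/2$. Then $k(s-1)\le ds/2$, so $\A(n,k)\subseteq\D(n,d)$.

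We show that the smaller family already has nearly $M^n$ members. For small $k$, a random graph with $\lfloor k(n-1)\rfloor$ edges is unlikely to belong to it, because of its vertices of low degree. Deleting edges would cost a factor of about $n$ per edge. We therefore set aside a few edges and use them to repair the graph.

\begin{lemma}\label{lem:lower}
$|\A(n,k)|\ge M^n\exp(-O(n\ln k/k))$.
\end{lemma}

\begin{proof}
Put $E=\binom n2$, $m=\lfloor pE\rfloor=\lfloor k(n-1)\rfloor$, $K=\lceil k\rceil$, $t_0=\lfloor n/k^2\rfloor$ and $j=Kt_0\le2n/k$. Let $G'$ be a uniformly random graph with $m-j$ edges. Its density lies between $0.99p$ and~$p$. We claim that, with probability at least $1/2$,
\begin{enumerate}
\item[(i)] every nonempty $S$ with $s\le n/2$ spans at most $(k-1)(s-1)$ edges, and
\item[(ii)] every $T$ with $t_0<|T|\le n/2$ meets at least $1.2k|T|$ edges.
\end{enumerate}
For (i), let $s\ge2$, $x=s/n$ and $v=(k-1)(s-1)\ge ks/3$. The mean of $e(S)$ is at most $x'v$, where $x'=1.01x$. For $x\le1/2$ we have $x'e^{1-x'}\le(x')^{1/4}\le x^{1/5}$. So $S$ fails with probability at most $x^{ks/15}$, and there are at most $(e/x)^s\le x^{-3s}$ sets of size~$s$. For (ii), a set of size $t\le n/2$ meets at least $0.74nt$ pairs, and hence at least $1.4kt$ edges in expectation. It fails with probability at most $e^{-kt/70}$. For $t>t_0$ there are at most $(ek^2)^t$ such sets. Summing these bounds proves the claim.

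Fix $G'$ satisfying (i) and (ii). Let $T_0$ be maximal among the sets $T$ of size at most $t_0$ that meet at most $k|T|$ edges. Then every $T\subseteq V\setminus T_0$ with $|T|\le n/2$ meets at least $k|T|$ edges. Indeed, a counterexample would have size at most $t_0$ by (ii). Applying (ii) to $T\cup T_0$ would then contradict maximality.

The vertices of $T_0$ have degree at most $n/k$. The average degree is at most $n/2$, so at least $n/6$ vertices have degree at most $0.6n$. Extend $T_0$ by such vertices to a set $T_1$ of size~$t_0$. Join each vertex of $T_1$ to $K$ non-neighbors outside $T_1$, using $j$ distinct endpoints in all. There are at least $n/3$ choices at each step, so we obtain at least $(n/3)^j/(K!)^{t_0}\ge(n/4k)^j$ graphs~$G$.

Each of them belongs to $\A(n,k)$. For $s\le n/2$, the required inequality follows from (i), since the new edges form a forest. For $s>n/2$, put $T=V\setminus S$. At least $k|T\setminus T_1|$ old edges and $K|T\cap T_1|$ new edges meet~$T$. Hence $e(S)\le m-k|T|\le k(s-1)$.

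A given $G$ arises from at most $\binom mj$ graphs $G'$, and $\binom E{m-j}\ge\binom Em(p/2)^j$. Therefore
\[
|\A(n,k)|\ge\frac12\binom E{m-j}\Bigl(\frac n{4k}\Bigr)^j\binom mj^{-1}\ge\frac12\binom Em4^{-j}\binom mj^{-1}.
\]
Here $\binom Em\ge2^{EH(m/E)}/(E+1)\ge M^nn^{-O(1)}$. Each of $\ln n$, $j$ and $\ln\binom mj$ is $O(n\ln k/k)$, which completes the proof.
\end{proof}

Combining Lemma~\ref{lem:lower}, Theorem~\ref{thm:upper} and the bound $u(\F)\ge|\F|^{1/n}$, we obtain our main result.

\begin{theorem}\label{thm:main}
Let $d_0\le d\le(n-1)/2$, $p=d/(n-1)$ and $k=pn/2$. Every family $\F$ with $\A(n,k)\subseteq\F\subseteq\D(n,d)$ satisfies
\[
u(\F)=\bigl(1+O(d^{-1/3})\bigr)\,2^{(n-1)H(p)/2}.
\]
\end{theorem}

\section{Arboricity and maximum degree}\label{sec:cor}

\begin{corollary}\label{cor:arb}
For all integers $1\le k\le n/4$, the smallest induced-universal graph for $n$-vertex graphs of arboricity at most $k$ has $\Theta(2^{(n-1)H(2k/n)/2})$ vertices, with absolute constants. For large $k$, it has $(1+O(k^{-1/3}))2^{(n-1)H(2k/n)/2}$ vertices.
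\end{corollary}

\begin{proof}
By Theorem~\ref{thm:trees}, the family is $\A(n,k)$. For $k\ge d_0$, apply Theorem~\ref{thm:main}. For the finitely many smaller $k$, the optimum is $\Theta(n^k)$ \cite{AR,ADK}, and so is the stated expression.
\end{proof}

For $k>n/4$ the family contains $\A(n,n/4)$. The answer is then $(1+o(1))2^{(n-1)/2}$, by Lemma~\ref{lem:lower} and Alon's bound for all graphs \cite{Alon}.

Labels of $\lambda$ bits can describe at most $2^{\lambda n}$ graphs, even if they are not required to be distinct. Hence, for large $k$, the labels given by Corollary~\ref{cor:arb} are at most one bit longer than those of any adjacency labeling scheme.

\begin{corollary}\label{cor:deg}
For all integers $2\le D\le n/2$, the $n$-vertex graphs of maximum degree at most $D$ have an induced-universal graph with $O(B(n,D))$ vertices. As $D\to\infty$, at most $(1+o(1))B(n,D)$ vertices are needed.
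\end{corollary}

\begin{proof}
For $d_0\le D\le(n-1)/2$, apply Theorem~\ref{thm:upper} with $d=D$. Since $xH(D/x)$ increases with $x$, we have $M\le B(n,D)$. For $D=n/2$, use Alon's bound for all graphs. For $2\le D<d_0$, we have $B(n,D)=\Theta(n^{D/2})$, and $O(n^{D/2})$ vertices suffice by \cite{AN}.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

The counting bound is asymptotically exact for graphs of given arboricity or maximum average degree, however slowly the density grows. For fixed $k$ we have not determined the exact coefficient of $n^k$, but only located it within a factor $1+O(k^{-1/3})$ of $(e/2k)^k$.

For maximum degree $D$, counting regular graphs \cite{LW} gives a lower bound smaller than $B(n,D)$ by a factor of order~$\sqrt D$. Our argument does not close this gap. Finally, our graphs are obtained by a probabilistic argument. It would be interesting to match Theorem~\ref{thm:main} with labels that can be computed and decoded efficiently.

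\end{document}
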